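\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\pico}{\pi_{\mathrm{co}}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{The least positive $\ell$-degree Tur\'an density\\ is doubly exponentially small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-degree Tur\'an density $\pi_\ell(F)$ of a $k$-graph $F$ is the threshold for the normalized minimum $\ell$-degree that forces a copy of $F$, and $\pico=\pi_{k-1}$ is the codegree Tur\'an density. Yang, Fang and Chen proved that a non-layered $k$-graph on $m$ vertices satisfies $\pico(F)\ge 2^{-(k-1)^{m+o(m)}}$. We improve this bound for every $k\ge3$, and we show that a doubly exponential bound cannot be avoided. For large $m$, the least codegree Tur\'an density of a non-layered $k$-graph on $m$ vertices lies between
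\[
 2^{-2^{m+o(m)}}\qquad\text{and}\qquad 2^{-2^{m/17}},
\]
and for $k=3$ it is at least $2^{-1.802^m}$. More generally, for all $2\le\ell<k$ and large $m$, the least positive $\ell$-degree Tur\'an density $\mu$ of a $k$-graph on $m$ vertices satisfies
\[
 \log\log\frac1\mu=\Theta\Big(\frac{\log\min\{\ell,\,k-\ell+1\}}{k-\ell}\,m\Big),
\]
with absolute implied constants.

\medskip
\noindent\textbf{Keywords.} Layered $k$-graph; codegree Tur\'an density; $\ell$-degree Tur\'an density
\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or $k$-graph, and let $1\le\ell<k$. We write $\delta_\ell(H)$ for the least number of edges containing an $\ell$-set of vertices. If $\mathrm{ex}_\ell(n,F)$ denotes the largest value of $\delta_\ell(H)$ over $F$-free $k$-graphs $H$ on $n$ vertices, then
\[
 \pi_\ell(F)=\lim_{n\to\infty}\frac{\mathrm{ex}_\ell(n,F)}{\binom n{k-\ell}}
\]
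is the \emph{$\ell$-degree Tur\'an density} of $F$. The case $\ell=1$ is the classical Tur\'an density. The case $\ell=k-1$ is the \emph{codegree Tur\'an density} $\pico(F)$ of Mubayi and Zhao~\cite{MZ}. Lo and Markstr\"om~\cite{LM} proved that the limit exists for all $\ell$. Throughout the paper, $t=k-\ell$ and logarithms are to base $2$.

By a theorem of Erd\H os~\cite{E64}, a positive Tur\'an density is at least $k!/k^k$. There is no such gap for $\ell\ge2$. Piga and Sch\"ulke~\cite{PS} found $k$-graphs of arbitrarily small positive codegree Tur\'an density, and Ai, Ding, Liu and Yang~\cite{ADLY} did the same for every $\ell\ge2$. We study how small a positive density can be in terms of the number of vertices of $F$.

For $f:V(F)\to\mathbb N$ and an edge $e$, let $f(e)$ be the multiset of values of $f$ on $e$. The $k$-graph $F$ is \emph{layered} if some $f$ has the following two properties.
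\begin{itemize}
 \item[(A1)] For every edge $e$, the largest element of $f(e)$ has multiplicity one.
 \item[(A2)] The largest element of $f(e)$ determines $f(e)$.
\end{itemize}
In that case $f$ can be chosen to satisfy a third property as well \cite[Proposition~1]{YFC}.
\begin{itemize}
 \item[(A3)] If $f(e)$ and $f(e')$ have $k-1$ elements in common, then they are equal.
\end{itemize}
Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY} introduced layered $3$-graphs and conjectured that every $3$-graph with $\pico(F)=0$ is layered. This was proved by King, Piga, Sales and Sch\"ulke~\cite{KPSS} and, independently and for all $k$, by Yang, Fang and Chen.

\begin{theorem}[Yang, Fang and Chen~\cite{YFC}]\label{thm:YFC}
For $k\ge3$, a non-layered $k$-graph $F$ with $m$ vertices has $\pico(F)\ge q^{-q}$, where $q=1+(k-1)+\dots+(k-1)^m$.
\end{theorem}

Lin and Zhou~\cite{LZ} then characterized zero $\ell$-degree Tur\'an density for all $k$ and $\ell$; see also Ding, Han, Jiang, Lamaison and Liu~\cite{DHJLL} for a sufficient condition when $\ell=k-1$. A \emph{$t$-layered coloring} of $F$ consists of a linear order $\prec$ on $V(F)$, a \emph{layer} $\lambda(v)\in\mathbb N$ and a \emph{role} $\rho(v)\in[t]$ for each vertex $v$, and a color $\chi(uv)$ for each pair covered by an edge. With every edge listed as $v_1\prec\dots\prec v_k$, the following must hold.
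\begin{itemize}
 \item[(B1)] If $u\prec v$, then $(\lambda(u),\rho(u))\le(\lambda(v),\rho(v))$ lexicographically.
 \item[(B2)] $\lambda(v_\ell)<\lambda(v_{\ell+1})=\dots=\lambda(v_k)$, and $\rho(v_{\ell+i})=i$ for $i\in[t]$.
 \item[(B3)] The value $\lambda(v_k)$ determines $\lambda(v_i)$, $\rho(v_i)$ and $\chi(v_iv_j)$ for all $i,j$.
 \item[(B4)] The colors $\chi(v_iv_j)$ with $i<j$ and $j>\ell$ are distinct.
\end{itemize}
A $k$-graph with such a coloring is layered, as the function $t\lambda+\rho$ shows.

\begin{theorem}[Lin and Zhou~\cite{LZ}]\label{thm:LZ}
A $k$-graph $F$ has $\pi_\ell(F)=0$ if and only if it has a $(k-\ell)$-layered coloring.
\end{theorem}

For fixed $k$, Theorem~\ref{thm:YFC} gives $\log\log(1/\pico(F))\le(1+o(1))\,m\log(k-1)$ for non-layered $F$. The construction in~\cite{LZ} gives $\log\log(1/\pi_\ell(F))=O(m^2\log\ell)$ for every $F$ of positive density. These are the best explicit bounds known to us. Our main result improves Theorem~\ref{thm:YFC} for every $k$ when $m$ is large, removes the dependence on $k$, and is best possible up to the constant in the top exponent.

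\begin{theorem}\label{thm:main}
Let $k\ge3$. Put $\beta=2\cos(\pi/7)<1.802$ if $k=3$, and $\beta=2$ if $k\ge4$.
\begin{enumerate}
 \item[(1)] Every non-layered $k$-graph $F$ on $m$ vertices satisfies
 \[
  \pico(F)\ge2^{-\beta^{\,m+O(m^{2/3}\log m)}},
 \]
 where the implied constant is absolute.
 \item[(2)] If $m$ is large in terms of $k$, then some non-layered $k$-graph $F$ on $m$ vertices satisfies
 \[
  \pico(F)\le2^{-2^{m/17}}.
 \]
\end{enumerate}
\end{theorem}

The same method applies to every $\ell\ge2$ and to every $k$-graph of positive density, layered or not. Let $\mu_{k,\ell}(m)$ be the least positive $\ell$-degree Tur\'an density of a $k$-graph on $m$ vertices.

\begin{theorem}\label{thm:all}
Let $2\le\ell<k$, $t=k-\ell$ and $\kappa=\frac1t\log\min\{\ell,\eu t\}$. If $m$ is large in terms of $k$, then
\[
 \frac{\kappa m}{51}\le\log\log\frac1{\mu_{k,\ell}(m)}\le\kappa m+O(m^{2/3}\log m).
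\]
\end{theorem}

Thus the exponent $m^2$ from~\cite{LZ} can be replaced by $m$ but by nothing smaller, and the dependence on $k$ and $\ell$ is determined up to an absolute factor. We do not determine this factor; see Section~\ref{sec:remarks}. Theorem~\ref{thm:LZ} is used only for the second inequality of Theorem~\ref{thm:all}.

We now outline the proofs. For the lower bounds on the density, we follow~\cite{YFC} in indexing the vertex classes of a host $k$-graph by labelled trees in which no name is repeated along a path. We take the roles and the random tags on pairs from~\cite{LZ}. Both papers cut the trees at a fixed depth. We instead keep a path only as long as it and its siblings could be realized on $m$ vertices. The layers can then be read off directly, and an encoding argument shows that few paths survive. For the upper bounds, we arrange gadgets in a cycle, as in the zycles of~\cite{PS}, so that the layer would have to increase around the cycle. Each gadget has several interchangeable inputs, of which the cycle uses only one. This freedom lets us close the cycle after $O(\log\log(1/\eps))$ gadgets in any $k$-graph of normalized minimum $\ell$-degree $\eps$.

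\section{Pruned labelled trees}\label{sec:trees}

In this section and the next, $2\le\ell<k\le m$ and all implied constants are absolute unless they concern the limit $n\to\infty$. Put $D=\lceil m^{2/3}\rceil$ and
\begin{equation}\label{eq:beta}
 \beta=\begin{cases}
  2\cos(\pi/7),&k=3,\\
  \min\{2,\ \ell^{1/t},\ (\eu t)^{1/t}\},&k\ge4.
 \end{cases}
\end{equation}
For $\ell=k-1$, this agrees with Theorem~\ref{thm:main}. Let $q$ be a positive integer, to be chosen after Lemma~\ref{lem:count}.

A \emph{pattern} is a map $p:\binom{[\ell]}2\to\binom{[k]}2$. A \emph{label} is a tuple $L=(S_0,\dots,S_{2D};p)$, where $p$ is a pattern and the sets $S_r\subseteq[q]$ satisfy $|S_0|=1$ and $|S_r|\le\ell^r$. The element of $S_0$ is the \emph{name} of $L$, and the elements of $S_0\cup\dots\cup S_{2D}$ are said to \emph{occur} in $L$. A \emph{type} is a pair $(L,j)$ consisting of a label and a role $j\in[t]$.

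Our trees are finite and rooted, and every inner node has exactly $\ell$ ordered children. Every node carries a label, and every node other than the root also carries a role, and hence a type. We write $S_r(w)$ for the sets in the label of $w$. For an inner node $w$ with label $L$, let $E_w$ be the multiset of size $k$ formed by the types of its children together with $(L,1),\dots,(L,t)$. If $w_0,\dots,w_h$ is a path starting at the root, then the \emph{cost} of $w_h$ is the size of the smallest multiset that contains each of $E_{w_0},\dots,E_{w_{h-1}}$. Siblings have equal cost, and the cost does not decrease along a path from the root.

A tree is \emph{admissible} if it has the following properties.
\begin{itemize}
 \item[(T1)] If $u$ is a child of $w$, then $S_r(u)\subseteq S_{r+1}(w)$ for $0\le r<2D$.
 \item[(T2)] If $u$ is a proper descendant of $w$, then the name of $w$ does not occur in the label of $u$.
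 \item[(T3)] Every node has cost at most $m$.
\end{itemize}
By (T1), if $u$ is a descendant of $w$ at distance $i$, then
\begin{equation}\label{eq:desc}
 S_r(u)\subseteq S_{r+i}(w)\qquad\text{whenever }r+i\le2D.
\end{equation}

The next lemma is the source of the improvement. Its bound does not depend on $q$.

\begin{lemma}\label{lem:count}
Every admissible tree has at most $K=\lfloor(m+1)\,m^{8m^{2/3}}\beta^m\rfloor$ nodes.
\end{lemma}

\begin{proof}
Fix an admissible tree, and consider a path $w_0,\dots,w_h$ from the root. By (T2), its nodes have distinct names. Each of $w_0,\dots,w_{h-1}$ therefore contributes $t$ different types to the cost of $w_h$, so $h\le m/t$. It suffices to show that, for each such $h$, there are at most $m^{8m^{2/3}}\beta^m$ paths of length $h$. There are clearly at most $\ell^h\le\ell^{m/t}$. For the other bounds we encode the path.

The \emph{object} of a non-root node $u$ is the pair $(\tau,c)$, where $\tau$ is the type of $u$, and $u$ is the $c$th child of type $\tau$ of its parent. Siblings have different objects, and nodes with the same object have the same label. By (T3), the children of $w_0,\dots,w_{h-1}$ have at most $m$ different objects. List these in order of first appearance, and \emph{mark} the objects of $w_1,\dots,w_h$. The positions of the marked objects in the list form an $h$-set $I\subseteq[m]$.

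For $0\le i<h$, an object is \emph{pending at step $i$} if it is marked, appears among the children of $w_0,\dots,w_i$, and is not the object of any of $w_1,\dots,w_i$. Thus it is the object of some $w_j$ with $j>i$. A child of $w_i$ is a \emph{candidate} if its object is pending and its name does not occur in the label of any other pending object. The candidates are determined by $I$ and $w_0,\dots,w_i$. By (T2), the node $w_{i+1}$ is a candidate. Call step $i$ \emph{ambiguous} if there is another one.

We claim that at most $4m^{2/3}$ steps are ambiguous. For each ambiguous step $i$, choose a candidate $u\ne w_{i+1}$, and let $j=j(i)>i+1$ be such that $u$ and $w_j$ have the same object. Since $u$ is a candidate,
\begin{equation}\label{eq:absent}
 \text{the name of $w_j$ does not occur in the label of $w_{i+1}$.}
\end{equation}
By~\eqref{eq:desc}, this gives $j>i+2D$. Suppose that $i'$ is another ambiguous step, with chosen candidate $u'$ and $j'=j(i')$, such that $0<i'-i<D$ and $|j-j'|<D$.

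If $j<j'$, then the object of $w_j$ is still pending at step $i'$, because $j>i+2D>i'$. By~\eqref{eq:desc}, the name of $w_{j'}$ occurs in its label. Hence $u'$ is not a candidate, a contradiction. If $j'\le j$, then the name of $w_j$ lies in $S_{j-j'}(w_{j'})=S_{j-j'}(u')$. The node $u'$ is a descendant of $w_{i+1}$ at distance $i'-i$, so this name also lies in $S_{j-j'+i'-i}(w_{i+1})$, contrary to~\eqref{eq:absent}. It follows that the pairs $(\lfloor i/D\rfloor,\lfloor j(i)/D\rfloor)$ are distinct. There are at most $(m/D+1)^2\le4m^{2/3}$ such pairs, which proves the claim.

Let the \emph{advice} be the list of ambiguous steps, each with the position of $w_{i+1}$ among the children of $w_i$. There are at most $(m\ell+1)^{4m^{2/3}}\le m^{8m^{2/3}}$ possibilities for the advice. The path is determined by the advice and $I$. Since $\binom mh\le\min\{2^m,(\eu t)^{m/t}\}$ for $h\le m/t$, the lemma follows for $k\ge4$.

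Now let $k=3$, so that $\ell=2$. Put $\theta=\beta-1\in(0,1)$. The identity $\beta^3-\beta^2-2\beta+1=0$ gives $\beta^2=2+\theta^{-1}$. Fix $h$ and the advice, and generate the path step by step. At step $i$, the earlier choices determine $w_i$ and the number $a\in\{0,1,2\}$ of new objects among its children. We choose which of the new objects are marked, and this determines $w_{i+1}$. If $a=2$, then at least one must be marked. Give weight $\beta^{-a}\theta^{1-b}$ to a choice that marks $b$ objects. For $a=0,1,2$, the total weight of the available choices is at most
\[
 \theta<1,\qquad\beta^{-1}(\theta+1)=1,\qquad\beta^{-2}(2+\theta^{-1})=1,
\]
respectively. Hence the products of the weights along the paths sum to at most $1$. Each path has $h$ steps, $h$ marked objects and at most $m$ objects in all, so its product is at least $\beta^{-m}$. There are therefore at most $\beta^m$ paths with the given advice.
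\end{proof}

Set $q=\ell K(2D+1)\ell^{2D}+1$, and let $\mathcal C$ be the set of admissible trees. It is nonempty, as it contains the trees with one node. A label is described by a pattern and at most $(2D+1)\ell^{2D}$ names, so it takes $m^{O(m^{2/3})}$ bits. A tree is described by listing its nodes in depth-first order, recording for each its label, its role and whether it is a leaf. Thus
\begin{equation}\label{eq:size}
 \log|\mathcal C|\le\beta^m\,m^{O(m^{2/3})}.
\end{equation}

For a tree $A$ and a multiset $\Sigma$ of types, let $A|_\Sigma$ be obtained from $A$ by deleting all proper descendants of every inner node $w$ with $E_w\not\subseteq\Sigma$. The \emph{branches} of a tree are the subtrees rooted at the children of its root.

\begin{lemma}\label{lem:join}
Let $A_1,\dots,A_\ell\in\mathcal C$, let $j_1,\dots,j_\ell\in[t]$, and let $p$ be a pattern. There is a tree $C\in\mathcal C\setminus\{A_1,\dots,A_\ell\}$, with root $z$, that has the following properties.
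\begin{enumerate}
 \item[(1)] The label of $z$ has pattern $p$. The $i$th child of $z$ has role $j_i$ and the same label as the root of $A_i$.
 \item[(2)] If $|\Sigma|\le m$ and $E_z\subseteq\Sigma$, then the branches of $C|_\Sigma$ are $A_1|_\Sigma,\dots,A_\ell|_\Sigma$, in this order.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count} and the choice of $q$, some $\gamma\in[q]$ occurs in no label of $A_1,\dots,A_\ell$. Attach these trees to a new root $z$, and give the root $z_i$ of $A_i$ the role $j_i$. Give $z$ the pattern $p$ and the sets $S_0(z)=\{\gamma\}$ and $S_{r+1}(z)=\bigcup_iS_r(z_i)$ for $0\le r<2D$. The resulting tree $C^+$ satisfies (T1) and (T2).

Let $C$ be obtained from $C^+$ by deleting all nodes of cost greater than $m$. Siblings are deleted together, and the remaining costs are unchanged, so $C\in\mathcal C$. The name of its root shows that $C\ne A_i$. The children of $z$ have cost $k\le m$, so (1) holds. If $|\Sigma|\le m$, then every node of $C^+|_\Sigma$ has cost at most $m$ in $C^+$. Hence $C|_\Sigma=C^+|_\Sigma$, which gives (2).
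\end{proof}

For each choice of the data in Lemma~\ref{lem:join}, we fix one such tree $C$ and call it their \emph{join}.

\section{Proof of the lower bounds}\label{sec:lower}

We use McDiarmid's inequality~\cite{McD}. If $X$ is a function of $r$ independent random variables, and changing one of them changes $X$ by at most $c$, then $\Pr(X\le\mathbb EX-\delta)\le\exp(-2\delta^2/(rc^2))$ for all $\delta>0$.

\begin{theorem}\label{thm:lower}
Let $2\le\ell<k$, and let $\beta$ be given by~\eqref{eq:beta}. If a $k$-graph $F$ on $m$ vertices has no $t$-layered coloring, then
\[
 \pi_\ell(F)\ge2^{-\beta^m\,m^{O(m^{2/3})}}.
\]
\end{theorem}

\begin{proof}
As $F$ must have an edge, $m\ge k$. Partition $[n]$ as evenly as possible into classes $V_{A,j}$, where $A\in\mathcal C$ and $j\in[t]$. Independently give each pair $uv$ a uniformly random tag $\chi(uv)\in\binom{[k]}2$.

We define a $k$-graph $H_n$ on $[n]$. Take any $x_1<\dots<x_\ell$, say with $x_i\in V_{A_i,j_i}$. Let $p$ be the pattern $\{a,b\}\mapsto\chi(x_ax_b)$, and let $C$ be the join of these data. We include the edge $\{x_1,\dots,x_k\}$ for every choice of $x_{\ell+1}\in V_{C,1},\dots,x_k\in V_{C,t}$ such that
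\begin{equation}\label{eq:tags}
 \chi(x_ax_b)=\{a,b\}\qquad\text{whenever }a<b\text{ and }b>\ell.
\end{equation}
These are $k$ distinct vertices, because $C\notin\{A_1,\dots,A_\ell\}$.

Conditional on $p$, the expected number of such choices is at least $k^{-k^2}\lfloor n/(t|\mathcal C|)\rfloor^t$. Group the remaining relevant tags into at most $n$ independent variables, one for each vertex $v$ of $\bigcup_jV_{C,j}$, holding the tags from $v$ to $x_1,\dots,x_\ell$ and to the smaller vertices of this union. Changing one variable changes the number of choices by at most $n^{t-1}$. By McDiarmid's inequality, the number is less than half its expectation with probability $\eu^{-\Omega(n)}$. For large $n$, a union bound lets us fix the tags so that
\begin{equation}\label{eq:degree}
 \delta_\ell(H_n)\ge\tfrac12k^{-k^2}\lfloor n/(t|\mathcal C|)\rfloor^t.
\end{equation}

Next let $G$ be a subgraph of $H_n$ with at most $m$ vertices. We construct a $t$-layered coloring of $G$. The type of a vertex in $V_{A,j}$ is $(L,j)$, where $L$ is the label of the root of $A$. Let $\Sigma$ be the multiset of types of the vertices of $G$, so that $|\Sigma|\le m$. For a vertex $v\in V_{A,j}$ of $G$, put $T(v)=A|_\Sigma$ and $\rho(v)=j$. Number the distinct trees $T(v)$ in order of nondecreasing size, and let $\lambda(v)$ be the number of $T(v)$. Order $V(G)$ lexicographically by $(\lambda(v),\rho(v),v)$, and color the pairs by their tags. Then (B1) holds.

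Consider an edge $\{x_1,\dots,x_k\}$ of $G$, written as in the construction, and let $z$ be the root of the corresponding join $C$. The multiset of types of $x_1,\dots,x_k$ is $E_z$, so $E_z\subseteq\Sigma$. By Lemma~\ref{lem:join}, the tree
\[
 T(x_{\ell+1})=\dots=T(x_k)=C|_\Sigma
\]
has the branches $T(x_1),\dots,T(x_\ell)$. These are smaller than $C|_\Sigma$, which gives (B2). Then (B4) follows from~\eqref{eq:tags}.

Finally, $\lambda(x_k)$ determines $C|_\Sigma$. It therefore determines $\lambda(x_i)$ and $\rho(x_i)$ for every $i$, as well as the pattern $p$, and hence all tags $\chi(x_ax_b)$. Since $x_1<\dots<x_\ell$, it also determines the permutation that sorts $x_1,\dots,x_\ell$ according to $\prec$. This proves (B3).

Consequently $H_n$ is $F$-free, and~\eqref{eq:degree} gives $\pi_\ell(F)\ge\frac12k^{-k^2}(t|\mathcal C|)^{-t}$. The theorem follows from~\eqref{eq:size} and $k\le m$.
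\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}(1) and of the second inequality in Theorem~\ref{thm:all}]
A non-layered $k$-graph has no $1$-layered coloring, so Theorem~\ref{thm:main}(1) is a special case of Theorem~\ref{thm:lower}. If $\pi_\ell(F)>0$, then $F$ has no $t$-layered coloring by Theorem~\ref{thm:LZ}. Since $\log\beta\le\kappa$, Theorem~\ref{thm:lower} gives the second inequality in Theorem~\ref{thm:all}.
\end{proof}

\section{Cycles of gadgets and proof of the upper bounds}\label{sec:upper}

Fix $2\le\ell<k$. We begin with two lemmas. The first is the halving argument of Erd\H os~\cite{E63} for tournaments. We apply it to walks in a digraph; passing to walks in order to dominate larger sets is an idea also used by Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHLNVW}.

\begin{lemma}\label{lem:digraph}
Consider a nonempty digraph, possibly with loops, on at most $2^r$ vertices. If any $r$ vertices, not necessarily distinct, have a common out-neighbor, then there are vertices $u$ and $v$, possibly equal, with $u\to v$ and $v\to u$.
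\end{lemma}

\begin{proof}
Otherwise every nonempty vertex set $X$ contains a vertex with fewer than $|X|/2$ out-neighbors in $X$. Let $X_0$ be the whole vertex set. For $i\in[r]$, choose such a vertex $v_i$ in $X_{i-1}$, and let $X_i$ be the set of its out-neighbors in $X_{i-1}$. Then $X_i$ is the common out-neighborhood of $v_1,\dots,v_i$, so it is nonempty. But $|X_r|<2^{-r}|X_0|\le1$.
\end{proof}

Let $M$ be large in terms of $k$, and put $\eps=M^{-1/3}$. Call a $k$-graph on $M$ vertices \emph{dense} if its minimum $\ell$-degree is at least $\eps\binom{M-\ell}t$. A \emph{homomorphism} is a map of vertices that sends every edge onto an edge. The next lemma is a standard sampling argument; compare~\cite{DLLWY}.

\begin{lemma}\label{lem:sample}
If $F$ has a homomorphism into every dense $k$-graph on $M$ vertices, then $\pi_\ell(F)\le2\eps$.
\end{lemma}

\begin{proof}
Let $H$ have $n$ vertices and $\delta_\ell(H)\ge2\eps\binom nt$, where $n$ is large. Choose vertices $v_1,\dots,v_M$ independently and uniformly. Let $H_0$ be the $k$-graph on $[M]$ whose edges are the $k$-sets $e$ with $\{v_i:i\in e\}\in E(H)$. Fix an $\ell$-set $X\subseteq[M]$, and condition on distinct values of $v_i$ for $i\in X$. The degree of $X$ in $H_0$, divided by $\binom{M-\ell}t$, has expectation at least $3\eps/2$. Changing one other $v_i$ changes it by at most $t/(M-\ell)$. It is therefore less than $\eps$ with probability at most $\exp(-\eps^2(M-\ell)/(2t^2))$.

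By a union bound, with probability at least $1/2$ the $v_i$ are distinct and $H_0$ is dense. Hence one dense $k$-graph $H_0$ arises from $\Omega(n^M)$ sequences of distinct vertices. By a theorem of Erd\H os~\cite{E64}, any set of $\Omega(n^M)$ sequences in $V(H)^M$ contains a product $W_1\times\dots\times W_M$ with $|W_i|=|V(F)|$. Here the sets $W_i$ are disjoint, so a homomorphism $F\to H_0$ yields a copy of $F$ in $H$.
\end{proof}

We now define the gadgets. They all contain a common set $P=\{p_1,\dots,p_{\ell-1}\}$, and we write $P_j=\{p_1,\dots,p_j\}$, with $P_0=\varnothing$. A gadget with parameters $1\le a\le\ell$ and $2\le r\le\ell$ also has $r$-sets $Y_1,\dots,Y_a$, a $t$-set $W$ and a $(t-1)$-set $Z$. All these sets are disjoint. Each $Y_i$ has a distinguished vertex $y_i$, and the gadget has the edges
\begin{equation}\label{eq:cert}
 P_{\ell-a}\cup W\cup\{y_1,\dots,y_{i-1},y,y_{i+1},\dots,y_a\}\qquad(i\in[a],\ y\in Y_i).
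\end{equation}
Its \emph{entry} is $Y_1$. Its \emph{exit} is a $(k-1)$-set, which depends on the kind of gadget.
\begin{itemize}
 \item A \emph{direct gadget} has $\ell-ar=0$ or $\ell-ar\ge2$. Its exit is $P_{\ell-ar}\cup Y_1\cup\dots\cup Y_a\cup Z$.
 \item The \emph{two-step gadget} has $a=r=3$ if $\ell=3$, and $a=r=2$ otherwise, so that $\ell-a\ne1$. It has further disjoint $t$-sets $Z_1,\dots,Z_a$ of new vertices, distinguished vertices $s_i\in Z_i$, and the edges $e_i=P_{\ell-a}\cup Y_i\cup Z_i$. Its exit is $P_{\ell-a}\cup\{s_1,\dots,s_a\}\cup Z$.
\end{itemize}
Let $v(J)$ be the number of vertices of a gadget $J$ outside $P$. It equals $ar+2t-1$ for a direct gadget and $a^2+(a+2)t-1$ for the two-step gadget. Let $J_0$ be the direct gadget with $a=1$ and $r=\ell$.

For a gadget $J$ and an integer $g\ge1$, define the $k$-graph $F(J,g)$ as follows. Arrange in a cycle $g$ copies of $J$, one copy of $J_0$, another $g$ copies of $J$, and another copy of $J_0$, all disjoint outside $P$. For the exit $U$ of each gadget and every vertex $y$ in the entry of the next gadget, add the edge $U\cup\{y\}$. Finally, take a $(k-1)$-set $U^*$ of new vertices and add the edges $U^*\cup\{p_i\}$ for all $p_i\in P$. The number of vertices of $F(J,g)$ is $2g\,v(J)+O(k)$.

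\begin{lemma}\label{lem:nonlayered}
The $k$-graph $F(J,g)$ has no $t$-layered coloring. If $t=1$, then it is not layered.
\end{lemma}

\begin{proof}
Suppose otherwise. If $t=1$, let $\lambda$ be a function satisfying (A1)--(A3), and put $\rho\equiv1$. If $t\ge2$, take $\lambda$ and $\rho$ from a $t$-layered coloring. Call $(\lambda(v),\rho(v))$ the \emph{class} of $v$, and call the vertices of largest layer in an edge its \emph{heads}. Every edge has exactly $t$ heads, and their roles are distinct. The layer of the heads determines the multiset of classes on the edge.

Two edges sharing $k-1$ vertices have the same multiset of classes. For $t=1$ this is (A3). For $t\ge2$, each of the two edges has a head in their intersection, so their heads have the same layer. It follows that $P$ lies in a single class. By~\eqref{eq:cert}, so does each $Y_i$. Note also that two vertices of an edge that lie in the same class are not heads of it.

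Consider a gadget with exit $U$, a vertex $y$ in the next entry, and the edge $e=U\cup\{y\}$. If the gadget is direct, then none of the $\ell$ vertices of $P_{\ell-ar}\cup Y_1\cup\dots\cup Y_a$ is a head of $e$. Hence $y$ is a head, and $\lambda(y)>\lambda(y_1)$.

For the two-step gadget, we show that $\lambda(y)\ge\lambda(y_1)$. The set of heads of $e_i$ is $Z_i$, so $\lambda(y_i)<\lambda(s_i)$ for every $i$. No vertex of $P_{\ell-a}$ is a head of $e$. If no $s_i$ is a head of $e$ either, then $y$ is one, and $\lambda(y)>\lambda(s_1)>\lambda(y_1)$.

Suppose instead that $s_i$ is a head of $e$. Then $e$ and $e_i$ have the same multiset of classes. Removing $P_{\ell-a}$ from both, we see that $\lambda(y)$ and $\lambda(s_1)$ lie in $\{\lambda(y_i),\lambda(s_i)\}$. In particular, $\lambda(y)\ge\lambda(y_i)$. If $\lambda(s_1)=\lambda(y_i)$, then $\lambda(y_1)<\lambda(y_i)$. If $\lambda(s_1)=\lambda(s_i)$, then $e_1$ and $e_i$ have the same multiset of classes, so $\lambda(y_1)=\lambda(y_i)$. In both cases $\lambda(y)\ge\lambda(y_1)$.

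Thus the layer of the entry never decreases around the cycle, and it increases at each copy of $J_0$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $J$ be a gadget with $a\ge2$. If $g$ is large in terms of $k$, then $\pi_\ell(F(J,g))\le2^{-a^g/(4k)}$.
\end{lemma}

\begin{proof}
Put $M=2^{\lfloor a^g/k\rfloor}$ and $\eps=M^{-1/3}$, so that $2\eps\le2^{-a^g/(4k)}$. Let $H$ be a dense $k$-graph on $M$ vertices. By Lemma~\ref{lem:sample}, it suffices to find a homomorphism $F(J,g)\to H$.

For a $(k-1)$-set $U\subseteq V(H)$, let $N(U)=\{v:U\cup\{v\}\in E(H)\}$. Call $U$ \emph{good} if $|N(U)|\ge\eps M/2$. Every $\ell$-set lies in a good set, since the average of $|N(U)|$ over the $(k-1)$-sets $U$ containing it is at least
\[
 t\eps\binom{M-\ell}t\Big/\binom{M-\ell}{t-1}=\eps(M-k+1).
\]
Map $U^*$ onto a good set, and map $P$ injectively into its neighborhood. We identify $P$ with its image. For a gadget $J'$ and good sets $U,U'$, write $U\to_{J'}U'$ if some homomorphism $J'\to H$ fixes $P$ pointwise, maps the entry into $N(U)$, and maps the exit onto $U'$.

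Let $J'$ have parameters $a'$ and $r$. We claim that for any good sets $U_1,\dots,U_{a'}$, not necessarily distinct, there is a good set $U'$ with $U_i\to_{J'}U'$ for all $i$.

Put $R=\lceil2k^2/\eps\rceil$. As $M$ is large, $kR+k\le\eps M/2$, so we can choose disjoint $R$-sets $X_i\subseteq N(U_i)\setminus P$. Say that a $t$-set $W$ \emph{extends} $(x_1,\dots,x_{a'})\in X_1\times\dots\times X_{a'}$ if $P_{\ell-a'}\cup W\cup\{x_1,\dots,x_{a'}\}$ is an edge. Every tuple is extended by at least $\frac\eps2\binom Mt$ sets. Hence some $W$ extends a family $\mathcal T$ of at least $\eps R^{a'}/2\ge k^2R^{a'-1}$ tuples. For each $i$, at most $(r-1)R^{a'-1}$ tuples in $\mathcal T$ agree outside the $i$th coordinate with fewer than $r$ members of $\mathcal T$. Since $a'(r-1)<k^2$, some $(y_1,\dots,y_{a'})\in\mathcal T$ is not of this kind for any $i$. We obtain $r$-sets $Y_i\subseteq X_i$, with $y_i\in Y_i$, for which all the sets~\eqref{eq:cert} are edges of $H$.

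If $J'$ is direct, let $U'$ be a good set containing the $\ell$-set $P_{\ell-a'r}\cup Y_1\cup\dots\cup Y_{a'}$. If $J'$ is the two-step gadget, extend each $\ell$-set $P_{\ell-a'}\cup Y_i$ to a good set $U_i'$, and choose distinct vertices $s_i\in N(U_i')\setminus P$. Map $e_i$ onto $U_i'\cup\{s_i\}$, and let $U'$ be a good set containing $P_{\ell-a'}\cup\{s_1,\dots,s_{a'}\}$. In both cases, map $Z$ onto the remaining $t-1$ vertices of $U'$. The edges and the exit of $J'$ are invariant under permutations of the indices $i$, so any $Y_i$ can serve as the image of the entry. This proves the claim.

Now write $U\Rightarrow U'$ if $U'$ can be reached from $U$ by $g$ steps of $\to_J$ followed by one step of $\to_{J_0}$. Given $a^g$ good sets, split them into groups of size $a$ and replace each group by a common out-neighbor under $\to_J$. After $g$ such rounds one set remains, and it has an out-neighbor under $\to_{J_0}$. Thus any $a^g$ good sets have a common out-neighbor under $\Rightarrow$.

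There are at most $M^{k-1}\le2^{a^g}$ good sets. By Lemma~\ref{lem:digraph}, we have $U\Rightarrow U'\Rightarrow U$ for some good sets $U$ and $U'$. The homomorphisms along this closed walk agree on $P$, and each entry is mapped into the neighborhood of the image of the preceding exit. Together they form a homomorphism $F(J,g)\to H$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}(2) and of the first inequality in Theorem~\ref{thm:all}]
Let $J$ be a gadget with $a\ge2$. Take the largest $g$ for which $F(J,g)$ has at most $m$ vertices, and add isolated vertices to obtain a $k$-graph $F$ on $m$ vertices. By Lemma~\ref{lem:nonlayered} and Theorem~\ref{thm:lower}, we have $\pi_\ell(F)>0$, and $F$ is non-layered if $t=1$. By Lemma~\ref{lem:embed},
\begin{equation}\label{eq:rate}
 \log\log\frac1{\pi_\ell(F)}\ge c(J)\,m-O_k(1),\qquad\text{where}\quad c(J)=\frac{\log a}{2v(J)}.
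\end{equation}
For the two-step gadget, $v(J)=4t+3\le7t$ if $\ell\ne3$, and $v(J)=5t+8\le13t$ if $\ell=3$. Hence $c(J)\ge1/(14t)$ and $c(J)\ge(\log3)/(26t)$, respectively. For $t=1$, both values exceed $1/17$, which proves Theorem~\ref{thm:main}(2).

For Theorem~\ref{thm:all}, we need a gadget with $c(J)>\kappa/51$. Put $\nu=\min\{\ell,\eu t\}$, so that $\kappa=(\log\nu)/t$. If $\nu<12$, then the two-step gadget will do, because $14\log12<51$, and $\nu\le3$ when $\ell=3$. If $\nu\ge12$, take the direct gadget with $r=2$ and $a=\min\{t,\lfloor\ell/2\rfloor-1\}$. Then $a\ge\min\{\nu/\eu,(\nu-3)/2\}\ge\sqrt\nu$ and $v(J)<4t$, so $c(J)>\kappa/16$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constant in the top exponent remains open. The gap in Theorem~\ref{thm:all} shrinks to a factor $4+o(1)$ as $\nu=\min\{\ell,\eu t\}\to\infty$: use~\eqref{eq:rate} with the direct gadget having $r=2$ and $a=\lfloor\nu/\log\nu\rfloor$. A factor $2$ comes from Lemma~\ref{lem:digraph}, and it reflects a question about digraphs. If any two vertices of an $n$-vertex digraph have a common out-neighbor, then the argument above gives a directed cycle of length at most $2\lceil\log\log n\rceil$. The trees of~\cite{YFC} give such digraphs of girth $(1-o(1))\log\log n$. We do not know which constant is correct.

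The examples of Section~\ref{sec:upper} are shown to be non-layered only when $\ell=k-1$. For small $\ell$, non-layered examples do not exist, because the bound that follows from Theorem~\ref{thm:YFC} can be improved to a polynomial one.

\begin{proposition}
If $\ell<k/2$ and $F$ is a non-layered $k$-graph on $m$ vertices, then $\pi_\ell(F)\ge M^{-t}$, where $M=\lceil(3m^2)^{k/(k-2\ell)}\rceil$.
\end{proposition}

\begin{proof}
For each $\ell$-multiset $A$ of elements of $[M]$, independently add $t$ uniformly random elements of $[M]$, and call the resulting $k$-multiset a \emph{block}. Note that $m^k\le M^t$. The probability that, for some $1\le v\le m$, some $v$-subset of $[M]$ supports at least $2v/k$ blocks is at most
\[
 \sum_{v=1}^mM^v\big(m^\ell(m/M)^t\big)^{2v/k}=\sum_{v=1}^m\big(m^2M^{-(k-2\ell)/k}\big)^v\le\sum_{v\ge1}3^{-v}<1.
\]
Fix an outcome in which this does not happen. Split $n$ vertices evenly into classes indexed by $[M]$, and let a $k$-set be an edge if its multiset of classes is a block. The minimum $\ell$-degree is at least $(M^{-t}-o(1))\binom nt$.

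Consider the blocks used by a subgraph on at most $m$ vertices. A nonempty subfamily of them whose support has size $v$ has fewer than $2v/k$ members, so some class appears in it exactly once. Removing blocks one at a time, we can list them as $E_1,\dots,E_r$ so that $E_i$ contains, with multiplicity one, a class $c_i$ that is absent from $E_1,\dots,E_{i-1}$. Give the vertices of $c_i$ the value $i$, and give all other vertices the value $0$. This function satisfies (A1) and (A2), so the subgraph is layered. The $k$-graph we constructed is therefore $F$-free.
\end{proof}

\end{document}
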